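\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sm}{\mathbb{S}_m}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}

\title{Between Arrow and Gibbard-Satterthwaite; A counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An impossibility theorem in social choice is called \textit{robust} if it
survives the violation of a small fraction of its constraints. Falik and
Friedgut \cite{FF} proved such a theorem for Independence of Rankings, for
a spectrum of outcomes that runs from a single winner to a complete order
of the $m$ alternatives. Their proof uses representations of the symmetric
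group, a matrix version of the Friedgut-Kalai-Naor theorem, and a
hypercontractive inequality obtained with computer algebra. We give a
short, self-contained proof of the whole theorem by averaging and union
bounds. It also improves the estimate. For a violation rate $\eps$, the
distance to a constant or dictatorial function is $O(m^2\eps)$ for complete
orders, in place of $O(m^8\eps)$, and is $O(m^3\eps)$ throughout the
spectrum.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ voters ranks $m\geq 3$ alternatives, and that
these rankings have to be turned into a common decision. Two classical
\textit{impossibility} theorems limit the ways of doing so. Arrow's theorem
\cite{Arr} concerns social welfare functions (SWFs), for which the decision
is itself a ranking. If such a function respects unanimity, and orders each
pair of alternatives by looking only at how the voters order that pair, then
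it follows a single voter. The Gibbard-Satterthwaite theorem \cite{Gib,Sat}
concerns social choice functions (SCFs), which name one winner. It reaches
the same conclusion when every alternative can win and no voter ever gains
by lying.

Kalai \cite{Kal} began the study of \textit{robust} versions of these
theorems, in which a function that rarely violates the constraints is shown
to be near one that never does. For Arrow's theorem this was continued in
\cite{Mos,Kel}, and for the Gibbard-Satterthwaite theorem in
\cite{FKKN,IKM,MR}.

Falik and Friedgut \cite{FF} treated SWFs, SCFs and the outcomes between
them together. Their constraint, Independence of Rankings (IR), comes from
Dokow and Holzman \cite{DH}. It asks that the fate of each alternative be
determined by the ranks that the voters give it. The main theorem of
\cite{FF} says that a function violating IR at rate $\eps$ is within
$poly(m)\eps$ of a constant or dictatorial function, whatever the number of
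voters. The proof diagonalizes a quadratic form by representation theory.
It then extends the theorem of Friedgut, Kalai and Naor (FKN) \cite{FKN} to
matrix valued functions, which in turn needs a hypercontractive inequality
on the symmetric group.

We know of no other proof of the full theorem. The closest later work is by
Filmus \cite{Fil}. He reproves the exact theorem for SWFs from a general
reduction to one voter. He also proves a robust theorem on aggregating
classifications which covers permutations, with independence exact and the
outcome a permutation only with high probability. His argument for that case
is spectral. It draws on the work of Alon, Dinur, Friedgut and Sudakov
\cite{ADFS}, who gave a robust form of the Greenwell-Lov\'asz theorem
\cite{GL} on colorings of powers of complete graphs. For the FKN theorem
itself, proofs without hypercontractivity were found by Jendrej,
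Oleszkiewicz and Wojtaszczyk \cite{JOW} and by Rubinstein and Safra
\cite{RS}.

The proof given here has no spectral step and quotes no FKN type theorem. We
split the voters into two groups and let one group exchange two
alternatives. This yields an identity between four values of a single
function. The values are discrete, and a few lines of counting show that one
of the two groups hardly matters. Moving the dividing line between the groups
then locates the dictator.

Several of the ingredients are familiar. Passing from approximate to exact
independence by taking the most popular value is standard, see e.g.\
\cite{FKKN}. We treat constant functions as dictatorships of an extra voter;
a dummy voter appears in \cite{FF}, and goes back to an observation of
Kindler in \cite{FKN}. The one voter argument of \cite{Fil} likewise gives
names and ranks symmetric roles. Four-point identities like ours are used in
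direct sum testing \cite{DG}. Deducing a statement on many variables from one
on two groups is the plan of \cite{RS} (see also \cite{JOW}), and our way of
doing so follows the pivotal voter proofs of Arrow's theorem \cite{Bar,Ren}.
Our contribution is to show that these devices suffice, once they are joined
by the two counting arguments of lemmas \ref{lem:four} and \ref{lem:side}.

\section{Structure of the Paper}
\begin{itemize}
\item Section \ref{sec:Results} contains the definitions and the theorems,
and matches them with those of \cite{FF}.
\item Section \ref{sec:Struct} explains the argument when there are no
violations.
\item Section \ref{sec:Proof} states four lemmas and derives the main
theorem from them.
\item Section \ref{sec:LemProofs} proves the four lemmas.
\item Section \ref{sec:Further} discusses the dependence on $m$.
\end{itemize}

\section{Results}\label{sec:Results}

As in \cite{FF}, a ranking is a permutation in $\Sm$ sending ranks to names.
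In a profile $x=(x_1,\dots,x_n)\in\Sm^n$, voter $i$ therefore gives
alternative $j$ the rank $x_i^{-1}(j)$. We write $(x^{-i},y_i)$ for the
profile in which $x_i$ is replaced by $y_i$. Random choices are uniform and
independent unless we say otherwise. We start with SWFs and then pass to
general outcomes.

\subsection{The Exact Theorem}

For a SWF $f:\Sm^n\to\Sm$, let $f_j(x)=f(x)^{-1}(j)$ be the rank that society
gives to $j$.

\begin{definition}
The function $f$ satisfies \textit{Independence of Rankings} (IR) if
$f_j(x)=f_j(x^{-i},y_i)$ whenever $x_i^{-1}(j)=y_i^{-1}(j)$. It is
\textit{dictatorial} if there are a voter $i$ and a permutation $h$ of the
ranks such that $f_j(x)=h(x_i^{-1}(j))$ for all $x$ and $j$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{FF}}]\label{thm:exact}
Let $m\geq3$. Every SWF satisfying IR is constant or dictatorial.
\end{theorem}

\subsection{The Robust Theorem}

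\begin{definition}\label{dfn:V}
The \textit{violation rate} of $f$ is
\[
V(f)=\sum_{i\in[n],\,j\in[m]}\ \Pr_{x,y_i}
\left[x_i^{-1}(j)=y_i^{-1}(j)\ \text{ and }\ f_j(x)\neq f_j(x^{-i},y_i)\right].
\]
A SWF is \textit{$\eps$-IR} if $V(f)\leq\eps$. The \textit{distance} between
two functions is the expected number of alternatives on which they disagree:
\[
d(f,f^*)=\sum_{j\in[m]}\Pr_x\left[f_j(x)\neq f^*_j(x)\right].
\]
\end{definition}

\begin{theorem}\label{thm:SWF}
Let $m\geq3$. For every $\eps$-IR SWF $f$ there is a constant or dictatorial
SWF $f^*$ with $d(f,f^*)\leq300\,m^2\eps$.
\end{theorem}

This is \cite[Theorem 3.5]{FF}, where the bound is $O(m^8\eps)$.

\subsection{The Spectrum of Outcomes}

Let $\cP$ be a partition of the ranks into at least two parts. The
permutations that map each part to itself form a \textit{fixing subgroup}
$H$. An \textit{$H$-social aggregator} is a function $f:\Sm^n\to\Sm/H$. Its
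values are cosets, that is, rankings considered up to rearrangement inside
the parts. The partition into singletons gives SWFs, and the partition
$\{1\},\{2,\dots,m\}$ gives SCFs.

Call a map $[m]\to\cP$ \textit{balanced} if it takes each value $P$ exactly
$|P|$ times. A coset is specified by the part in which it places each
alternative, so cosets correspond bijectively to balanced maps. We now let
$f_j(x)\in\cP$ be the part in which $f(x)$ places $j$, and keep the
definitions of IR, $V$ and $d$ as they stand. The constant aggregators and
the \textit{dictatorial} aggregators are, respectively,
\begin{equation}\label{eq:dict}
f_j(x)=h(j)\qquad\text{and}\qquad f_j(x)=h(x_i^{-1}(j)),
\qquad\text{with $h$ balanced.}
\end{equation}
The latter are the functions written $Hy\circ x_i$ in \cite{FF}: permute the
ranks of voter $i$ in a fixed way, and pass to the coset.

For general $H$, the violations are weighted in \cite[Definition 6.4]{FF}.
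Placing $j$ in the part $P$ is recorded by the vector $\mathbf 1_P/|P|$, the
normalized $j$-profile of the coset. A violation that moves $j$ from $P$ to
$Q$ has weight
\[
\left\|\frac{\mathbf 1_P}{|P|}-\frac{\mathbf 1_Q}{|Q|}\right\|_2^2
=\frac1{|P|}+\frac1{|Q|}.
\]
The weighted form of $V(f)$ is denoted $IR(f)$, and an $H$-social aggregator
is called $\eps$-IR if $IR(f)\leq\eps$. Put
\[
s=m-\max_{P\in\cP}|P|\ \geq 1 .
\]
One of any two distinct parts has size at most $s$. Thus every weight is at
least $1/s$, and $V(f)\leq s\cdot IR(f)$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $m\geq3$ and let $H$ be a fixing subgroup. For every $H$-social
aggregator $f$ there is a constant or dictatorial $H$-social aggregator $f^*$
with
\[
d(f,f^*)\ \leq\ \frac{200\,m^3}{s}\,V(f)\ \leq\ 200\,m^3\,IR(f).
\]
\end{theorem}

This is \cite[Theorem 3.10]{FF}, where the bound is $O_H(poly(m)\eps)$.
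Taking $s=m-1$ gives theorem \ref{thm:SWF}. Taking $V(f)=0$ gives theorem
\ref{thm:exact} and its extension to every $H$, \cite[Theorem 3.9]{FF}.

\begin{remark}
The distance $d$ controls the other notions of closeness. Clearly
$\Pr[f(x)\neq f^*(x)]\leq d(f,f^*)$. The proofs in \cite{FF} use the squared
$L_2$ distance between matrix encodings of $f$ and $f^*$. Up to an orthogonal
change of basis and a constant block, a coset is encoded there by the average
of its permutation matrices, whose columns are the normalized $j$-profiles.
Every weight above is at most $2$, so this squared distance is at most
$2d(f,f^*)$.
\end{remark}

\section{Structure of the proof}\label{sec:Struct}

Add a voter $0$ whose ranking $x_0$ is always the identity. By
(\ref{eq:dict}), the constant aggregators are just the dictatorships of this
voter. The \textit{record} of alternative $j$ in the profile $x$ is
\[
r_j(x)=\left(j,\,x_1^{-1}(j),\dots,x_n^{-1}(j)\right)\in[m]^{n+1},
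\]
with coordinates numbered $0,\dots,n$. If $f$ is IR, then there is a single
function $g:[m]^{n+1}\to\cP$ with $f_j(x)=g(r_j(x))$ for all $x$ and $j$. We
want to show that $g$ depends on one coordinate only.
\begin{itemize}
\item Cut two records at the same place, as $(a,b)$ and $(a',b')$. If the
voters after the cut exchange the two alternatives, these records become
$(a,b')$ and $(a',b)$, and the others do not change. Both outcomes are
balanced, so we have an equality of multisets
\[
\{g(a,b),\,g(a',b')\}=\{g(a,b'),\,g(a',b)\}.
\]
\item Two records of one profile differ in every coordinate. Since $m\geq3$,
we can pass through a third point and extend the equality to all $a,a',b,b'$.
\item A function with this property depends only on $a$ or only on $b$.
\item As the cut moves from left to right, the side that determines $g$
switches at some coordinate. That coordinate is the dictator.
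\end{itemize}
Each of these steps tolerates errors. The last one uses only the two cuts
next to the dictator, which is why the final error does not grow with $n$.

\section{The Proof}\label{sec:Proof}

Fix $m\geq 3$ and an $H$-social aggregator $f$, and put
\[
\delta=m\,V(f),\qquad \beta=\frac sm,\qquad \gamma=\frac{33\,\delta}{\beta}.
\]
We identify the parts with the standard basis vectors of $\R^{\cP}$, so that
they can be added. Two functions on $[m]^{n+1}$ are \textit{$\gamma$-close}
if they differ on at most a $\gamma$ fraction of the points. Note that for
random $j$ and $x$, the record $r_j(x)$ is a uniform point
$u=(u_0,\dots,u_n)$ of $[m]^{n+1}$.

\subsection{From Profiles to Records}

\begin{lemma}\label{lem:g}
There is a function $g:[m]^{n+1}\to\cP$ such that
\begin{equation}\label{eq:g}
\sum_j\Pr_x\left[f_j(x)\neq g(r_j(x))\right]\leq\delta .
\end{equation}
Moreover, $\Pr_u[g(u)\neq c]\geq\beta-\delta$ for every $c\in\cP$.
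\end{lemma}

We fix this $g$ for the rest of the proof.

\subsection{Two Groups of Voters}

Given $1\leq i\leq n$, write $u=(a,b)$ with $a=(u_0,\dots,u_{i-1})$ and
$b=(u_i,\dots,u_n)$, and let
\[
\Delta(a,a';b,b')=g(a,b)+g(a',b')-g(a,b')-g(a',b).
\]

\begin{lemma}\label{lem:four}
For every $1\leq i\leq n$, and independent uniform $a,a',b,b'$,
\[
\Pr\left[\Delta(a,a';b,b')\neq0\right]\leq8\delta .
\]
\end{lemma}

\begin{lemma}\label{lem:side}
For every $1\leq i\leq n$, the function $g$ is $\gamma$-close to a function of
$u_0,\dots,u_{i-1}$ or to a function of $u_i,\dots,u_n$.
\end{lemma}

\subsection{Finding the Dictator}

\begin{lemma}\label{lem:pivot}
There are $i\in\{0,\dots,n\}$ and $h:[m]\to\cP$ with
$\Pr_u[g(u)\neq h(u_i)]\leq3\gamma$.
\end{lemma}

It remains to make $h$ balanced. As in the rounding step of \cite{FF}, this
costs a factor of $2$.

\begin{proof}[Proof of theorem \ref{thm:main}]
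Take $i$ and $h$ from lemma \ref{lem:pivot}. Let $D$ be the expected number of
alternatives $j$ with $f_j(x)\neq h(x_i^{-1}(j))$. By (\ref{eq:g}), and since a
random record is uniform,
\[
D\leq\delta+3m\gamma=\delta+\frac{99\,m^2\delta}{s}\leq\frac{100\,m^3}{s}\,V(f).
\]
Choose a profile $z$ for which the number of such alternatives is at most $D$,
and define $h^*$ by $h^*(z_i^{-1}(j))=f_j(z)$. Then $h^*$ is balanced, because
$j\mapsto f_j(z)$ is, and it differs from $h$ in at most $D$ points. The
aggregator $f^*_j(x)=h^*(x_i^{-1}(j))$ is constant if $i=0$ and dictatorial
otherwise. For every $x$ we have $f_j^*(x)\neq h(x_i^{-1}(j))$ for at most $D$
values of $j$. Hence $d(f,f^*)\leq2D$.
\end{proof}

\section{Proofs for section \ref{sec:Proof}}\label{sec:LemProofs}

\begin{proof}[Proof of lemma \ref{lem:g}]
For a point $u$ with $u_0=j$, let $g(u)$ be a most frequent value of $f_j$ on
the profiles $x$ with $r_j(x)=u$.

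Fix $j$. Choose $x$ uniformly, and then choose $y$ uniformly subject to
$r_j(y)=r_j(x)$. Given their common record, $f_j(x)$ and $f_j(y)$ are
independent, and no guess for $f_j(x)$ does better than its most frequent
value. Therefore
\[
\Pr[f_j(x)\neq g(r_j(x))]\leq\Pr[f_j(x)\neq f_j(y)]
\leq\sum_{i=1}^n\Pr\left[f_j(w^{i-1})\neq f_j(w^i)\right],
\]
where $w^i=(y_1,\dots,y_i,x_{i+1},\dots,x_n)$. The pairs $(x_i,y_i)$ are
independent, and each is uniform among the pairs of rankings that give $j$ the
same rank. So $(w^{i-1},w^i)$ is distributed as the pair of profiles in the
$(i,j)$ term of $V(f)$, conditioned on $x_i^{-1}(j)=y_i^{-1}(j)$. This event has
probability $1/m$, so the $i$'th summand above is $m$ times that term. Summing
over $j$ gives (\ref{eq:g}).

Every outcome places at least $s$ alternatives outside the part $c$. Hence
(\ref{eq:g}) gives $\Pr_u[g(u)\neq c]\geq(s-\delta)/m\geq\beta-\delta$.
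\end{proof}

\begin{proof}[Proof of lemma \ref{lem:four}]
Call a profile $x$ \textit{good} if $f_j(x)=g(r_j(x))$ for all $j$. By
(\ref{eq:g}), a random profile is good with probability at least $1-\delta$.
Since outcomes are balanced, the sum $\sum_j g(r_j(x))$ is the same for all
good profiles.

Choose a random profile $x$ and a random pair of distinct alternatives $j,k$.
Their records $(a,b)=r_j(x)$ and $(a',b')=r_k(x)$ are uniformly distributed over
the pairs of points that differ in every coordinate. Denote this distribution of
$(a,a';b,b')$ by $\nu$. Let $x'$ be obtained from $x$ by exchanging $j$ and $k$
in the rankings of voters $i,\dots,n$. Then $x'$ is also uniform, we have
$r_j(x')=(a,b')$ and $r_k(x')=(a',b)$, and all other records are unchanged. If
both $x$ and $x'$ are good, subtracting the two sums gives
$\Delta(a,a';b,b')=0$. Thus
\begin{equation}\label{eq:nu}
\Pr_\nu[\Delta\neq0]\leq2\delta .
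\end{equation}

Now let $(a,b)$ and $(a',b')$ be independent and uniform. Choose a third point
$(a'',b'')$ by picking, independently in each coordinate, a uniform value among
those taken there by neither of the first two points. This is possible because
$m\geq3$. Expanding the definition of $\Delta$ shows that
\begin{align*}
\Delta(a,a';b,b')={}&\Delta(a,a'';b,b'')+\Delta(a,a'';b'',b')\\
&+\Delta(a'',a';b,b'')+\Delta(a'',a';b'',b').
\end{align*}
In each coordinate, the joint law of the three values $t,t',t''$ is invariant
under the permutations of $[m]$. So each of $(t,t'')$ and $(t'',t')$ is a uniform
pair of distinct elements. Different coordinates are independent, and therefore
each of the four quadruples on the right has distribution $\nu$. The lemma
follows from (\ref{eq:nu}) and a union bound.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:side}]
By lemma \ref{lem:four} we can fix $a',b'$ so that
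$\Pr_{a,b}[\Delta(a,a';b,b')\neq0]\leq8\delta$. Put $c=g(a',b')$,
$\phi(a)=g(a,b')$ and $\psi(b)=g(a',b)$. Then, with probability at least
$1-8\delta$,
\begin{equation}\label{eq:sum}
g(a,b)+c=\phi(a)+\psi(b).
\end{equation}
Let $p=\Pr[\phi(a)\neq c]$ and $q=\Pr[\psi(b)\neq c]$. We assume that $q\leq p$
and show that $g$ is $\gamma$-close to $\phi$. If $p\leq q$, the same argument
applies to $\psi$.

All four terms of (\ref{eq:sum}) are basis vectors, so it fails whenever both
$\phi(a)\neq c$ and $\psi(b)\neq c$. These two events are independent. On the
other hand, if (\ref{eq:sum}) holds and $\psi(b)=c$, then $g(a,b)=\phi(a)$. Hence
\[
pq\leq8\delta\qquad\text{and}\qquad\Pr[g\neq\phi]\leq q+8\delta .
\]
By lemma \ref{lem:g},
\[
\beta-\delta\leq\Pr[g\neq c]\leq\Pr[g\neq\phi]+p\leq2p+8\delta .
\]
Multiplying by $q$ gives $\beta q\leq2pq+9\delta q\leq25\delta$. As $\beta\leq1$,
we get $\Pr[g\neq\phi]\leq25\delta/\beta+8\delta\leq\gamma$.
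\end{proof}

\begin{proof}[Proof of lemma \ref{lem:pivot}]
Let $i\geq0$ be the least index such that $g$ is $\gamma$-close to a
$\cP$-valued function $\phi(u_0,\dots,u_i)$. It exists, since $i=n$ qualifies.
Then $g$ is also $\gamma$-close to a $\cP$-valued function
$\psi(u_i,\dots,u_n)$. Indeed, for $i=0$ take $\psi=g$, and for $i\geq1$ use
lemma \ref{lem:side} and the minimality of $i$.

Thus $\Pr[\phi\neq\psi]\leq2\gamma$. By averaging, we can fix
$u_{i+1},\dots,u_n$ so that this bound still holds over the choice of
$u_0,\dots,u_i$. Doing so leaves $\phi$ unchanged and turns $\psi$ into a
function $h(u_i)$. Therefore
\[
\Pr[g(u)\neq h(u_i)]\leq\Pr[g\neq\phi]+\Pr[\phi\neq h(u_i)]\leq3\gamma. \qedhere
\]
\end{proof}

\section{Further Work}\label{sec:Further}

We have not determined the best dependence on $m$. In theorem \ref{thm:SWF} it is
at least linear. To see this, take a constant SWF with one voter, and alter it at
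a single profile by exchanging two alternatives. The resulting function $f$ is
neither constant nor dictatorial, so its distance from each such function is at
least $2/m!$, whereas $V(f)\leq4/(m\cdot m!)$. The best factor thus lies between
$m/2$ and $300m^2$.

The proof relies on the fact that exchanging two alternatives preserves the
distribution of a vote and leaves all other records alone. It would be of interest
to find other aggregation problems, for instance among those of \cite{DH,Fil}, in
which an exchange of this kind leads to a robust theorem with linear error.

\end{document}
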